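\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\cT}{{\cal T}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cL}{{\cal L}}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Dynamical heterogeneities beyond the plateau:\\
exact solution of the random field equation at weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Franz, Parisi, Ricci-Tersenghi and Rizzo proposed that dynamical heterogeneities near the mode coupling transition are described by the relaxation of the overlap at a spinodal point in a quenched random field. They left the three dimensional problem to numerical simulations. We solve their equation in the $\alpha$ region, in dimensions $D\le3$, in the limit where the variance $g$ of the field goes to zero. The solution is rigorous and covers the whole non-perturbative window around the transition. Once the time is eliminated, every $n$-point function of the overlap is a power of the correlation $C$, with an explicit exponent that depends only on the positions of the points. The plateau ends when the diffusion length reaches $\xi\propto(g\log(1/g))^{-1/(8-D)}$, but the heterogeneities have the much larger size $\ell\propto\xi^2/\log\xi$. We obtain the universal shape of the dynamical susceptibility, whose maximum in three dimensions is at about $0.59$ times the plateau, and the finite size scaling of all the moments of the overlap.
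\end{abstract}

\section{Introduction}

Near the dynamical temperature $T_d$ the leading fluctuations of the overlap of a glass with its initial configuration are, to all orders of perturbation theory, those of a spinodal point in a random field \cite{I,II}. In \cite{S} this was turned into a theory of the whole relaxation: the overlap obeys a reaction-diffusion equation in a fictitious time, and this time is then eliminated in favour of the correlation $C$. In the $\alpha$ region, where $C$ is below the plateau value $C^*$, the equation was solved only in mean field, with the result $\chi(C)=C(C^*-C)$. In three dimensions the exponents, the relation between susceptibility and correlation length, and the Binder parameter were left open.

Later work clarified the physics.
\begin{itemize}
\item Rizzo \cite{R} restored the real time in the $\beta$ region and showed that the random field turns the transition into a crossover. His equations have been solved numerically in finite dimensions \cite{RV} and recently compared with simulations \cite{L}. They are an expansion around the plateau and, as stressed in \cite{L}, the correlations in the $\alpha$ region are outside their scope.
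\item Nandi, Biroli and Tarjus \cite{NBT} argued that the spinodal of the random field Ising model is controlled by the growth of rare droplets. They studied the neighbourhood of the depinning threshold with scaling arguments and simulations.
\item Nucleation and growth was related to glassy relaxation in \cite{KZ}, was suggested for the $\alpha$ region in \cite{S}, and was used for the melting of stable glasses in \cite{JB}.
\end{itemize}
To our knowledge the correlation functions that the equation of \cite{S} predicts in the $\alpha$ region have not been computed in any finite dimension.

Here we compute all of them at weak disorder, which is the limit where the crossover becomes a critical phenomenon. We prove that the overlap converges to a Kolmogorov-Johnson-Mehl-Avrami process whose nucleation rate grows exponentially in time. The correlations of such processes are known \cite{SEK}. The exponential rate is a standard assumption in cosmology, where the two point function that we shall meet was computed by Jinno and Takimoto \cite{JT}, and the arrival times of the fronts form, up to a sign, a max-stable field \cite{DH}. What is new is the derivation of this process, and of its scales, from the stochastic equation.

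The results are in section \ref{RES}, and sections \ref{DET}--\ref{FRO} contain the proof. They are statements about the equation of \cite{S}. That this equation describes the $\alpha$ region of real glasses remains a conjecture.

\section{The $\alpha$ region without the time}\label{RES}

\subsection{The equation}

We study
\be
\partial_s q=\Delta q-W'(q)-\eps-\sqrt g\,h(x),\qquad q(x,0)=1, \label{EQ}
\ee
in $D=1,2,3$, in a periodic box of side $L$ or in infinite volume. Here $s$ is the fictitious time, $h$ is a time independent Gaussian white noise of unit variance, and $\eps\propto T-T_d$. An overline denotes the average over $h$, and $C=\overline{q(x,s)}$.

The potential at $T_d$ has a minimum at the origin and a horizontal flex at $C^*\in(0,1)$. Precisely, $W$ is smooth, $W''(0)>0$, $qW'(q)>0$ for $q\neq0,C^*$, and
\[
f(u)\equiv W'(C^*-u)=u^2+O(u^3).
\]
The coefficient of $u^2$ is a choice of units. We take $W$ quadratic for large $|q|$, far from the physical interval, so that $f$ is globally Lipschitz.

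Two quantities enter the solution. The first is the velocity $v$ of the fronts of the pure equation $\partial_su=\Delta u+f(u)$. We use the following classical facts \cite{AW}.
\begin{itemize}
\item[(F1)] There is a smallest $v>0$ for which $U''+vU'+f(U)=0$ has a solution with $U(-\infty)=C^*$, $U(+\infty)=0$ and $U'<0$. For this solution $U'/U\to-v$ at $+\infty$.
\item[(F2)] For every $a\in(0,C^*)$ there is a radius with the following property. A solution with values in $[0,C^*]$, initially at least $a$ on the ball of that radius around the origin, tends to $C^*$ uniformly on $|x|\le v's$, for every $v'<v$.
\end{itemize}

The second quantity is the cost of an early escape from the plateau. Given a closed cube $Q$ and a source $\omega(y)$, let the {\em lifetime} $\cT(Q,\omega)$ be the supremum of the times $t$ for which
\be
\partial_t\phi\ge\Delta\phi+\phi^2+\omega \label{SUP}
\ee
holds, in the sense of distributions, for some continuous $\phi$ on $Q\times[0,t]$. It is the blow-up time with the most favourable initial and boundary conditions, and it decreases when $Q$ grows. We put $\cT(\omega)=\inf_Q\cT(Q,\omega)$ and, for a constant $m$,
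\be
A(m)=\inf\left\{\tfrac12\textstyle\int\psi^2dy\ :\ \cT(m+\psi)<1\right\}. \label{ACT}
\ee
The function $A$ depends only on the dimension. We shall see that for $m<\pi^2$ it is finite and positive and that $\sqrt A$ is concave. We call $m<\pi^2$ {\em regular} if $m=0$ or if $A'(m)$ exists; this excludes at most countably many values. For regular $m$ we define
\be
b=\frac{8-D}2-2m\frac{A'(m)}{A(m)},
\ee
where the last term is absent if $m=0$. We shall also see that $b>0$.

\subsection{A simple picture: the earliest regions win}

Let us first give a heuristic argument, which is not used in the proof. At time $s$ the overlap has averaged the noise over a length $\sqrt s$. The effective coupling is $gs^{(8-D)/2}$, and a typical region would leave the plateau when this is of order one.

However, rare regions leave earlier. At $\eps=0$ their probability at time $s=\xi^2$ is about $\exp(-A(0)/g\xi^{8-D})$. Each of them emits a front, which in a comparable time covers a distance of order $\xi^2$, that is $\xi$ times the size of the region. It is therefore enough that one region out of about $\xi^D$ escapes. This happens when the coupling is still of order $1/\log\xi$. At that moment the escape probability is growing by a factor $e$ in a time of order $\xi^2/\log\xi$, and this short time fixes both the duration of the $\alpha$ relaxation and the size of the domains.

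\subsection{The result}

Fix a regular $m$ and define $\xi$, $\delta$ and $\ell$ by
\be
g\,\xi^{8-D}=\frac{A(m)}{D\log\xi},\qquad \delta=\frac1{bD\log\xi},\qquad \ell=v\,\delta\,\xi^2 . \label{SCALES}
\ee

\begin{theorem}
Let $g\to0$ with $\eps\xi^4\to m$. Assume that $L/\ell\to\lambda\in(0,\infty)$, or that $L=\lambda=\infty$. There is a non-random time $s^*=\xi^2(1+o(1))$ such that, for any fixed $X_1,\dots,X_n$ and $\theta_1,\dots,\theta_n$, the variables
\[
q_i=q(\ell X_i,\,s^*+\theta_i\ell/v)
\]
converge jointly, in law and with all their moments, to variables that take only the values $0$ and $C^*$, and
\be
\overline{q_1\cdots q_n}\ \to\ (C^*)^n\exp\left(-\int dX\,\max_i e^{\theta_i-|X-X_i|}\right). \label{MAIN}
\ee
The integral and the distances are taken on the torus of side $\lambda$, or on $\mathbb R^D$ if $\lambda=\infty$.
\end{theorem}

The case $m=0$ is $|\eps|\ll(g\log(1/g))^{4/(8-D)}$. It contains the whole Ginzburg window $\eps=O(g^{4/(8-D)})$, where the loop expansion fails. In this case
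\be
\xi\simeq\left(\frac{(8-D)A(0)}{D\,g\log(1/g)}\right)^{1/(8-D)},\qquad
\ell=\frac{2v}{D(8-D)}\,\frac{\xi^2}{\log\xi}. \label{ZERO}
\ee
The other values of $m$ reach beyond this window, on both sides of $T_d$. They change the scales but not the function (\ref{MAIN}).

\subsection{Correlations, susceptibility and Binder parameter}

For $n=1$ the theorem gives $C=C^*\exp(-\Omega e^\theta)$, with $\Omega=\int dX\,e^{-|X|}$. Thus $C$ sweeps the whole interval $(0,C^*)$ as $\theta$ varies. Taking equal times and eliminating $\theta$ we find, in the limit,
\be
\overline{q_1\cdots q_n}=(C^*)^n\left(\frac C{C^*}\right)^{\vartheta(X_1,\dots,X_n)},\qquad
\vartheta=\frac1\Omega\int dX\,\max_ie^{-|X-X_i|}. \label{POWER}
\ee
The potential and the temperature enter only through $C^*$ and $\ell$. Let us list the main consequences.

\begin{itemize}
\item {\em The correlation function.} For two points in infinite volume at distance $r$ we cut the integral along the bisecting plane. This gives $\vartheta=2-\gamma(r)$, where $\gamma(r)$ is $2/\Omega$ times the integral of $e^{-|X|}$ over a half space at distance $r/2$ from the origin. In $D=3$ we have $\Omega=8\pi$, and the integral over a plane at distance $a$ is $2\pi(1+a)e^{-a}$. The connected correlation is therefore (compare \cite{JT})
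\be
G_0(x|C)=C^2\left[\left(\frac{C^*}C\right)^{\gamma(|x|/\ell)}-1\right],\qquad
\gamma(r)=\left(1+\frac r4\right)e^{-r/2}. \label{GZERO}
\ee

\item {\em The susceptibility.} We compute $\chi=\int dx\,G_0$ in the box and send first $g\to0$ and then $\lambda\to\infty$; both limits follow by dominated convergence. In $D=3$, with $\Lambda=\log(C^*/C)$,
\be
\frac{\chi(C)}{\ell^3}=C^2\sum_{n\ge1}\frac{J_n\Lambda^n}{n!},\qquad
J_n=\int dX\,\gamma^n=\frac{32\pi}{n^3}\sum_{k=0}^n\binom nk\frac{(k+2)!}{(2n)^k}.
\ee
The first coefficients are $J_1=160\pi$, $J_2=26\pi$, $J_3=2176\pi/243$. The condition for a maximum is $J_1=\sum_{n\ge1}(2J_n-J_{n+1})\Lambda^n/n!$. Since $J_n$ decreases, there is a single positive root, $\Lambda\approx0.52$. The peak is at $C\approx0.59\,C^*$, instead of the mean field value $C^*/2$.

\item {\em The exponents.} The susceptibility is proportional to the cube of the size of the heterogeneities, as was guessed in \cite{S}. This size is $\ell$, not the diffusion length $\xi$. In the Ginzburg window in three dimensions
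\be
\ell\propto g^{-2/5}\big(\log(1/g)\big)^{-7/5},\qquad \chi\propto g^{-6/5}\big(\log(1/g)\big)^{-21/5}.
\ee

\item {\em Finite volume.} The moments of the overlap $q_L$ averaged over the box are
\be
\overline{q_L^{\,n}}=(C^*)^n\int\prod_{i=1}^n\frac{dX_i}{\lambda^D}\left(\frac C{C^*}\right)^{\vartheta(X_1,\dots,X_n)}.
\ee
The first four give the Binder parameter as a function of $C/C^*$ and $L/\ell$. When $\lambda\to0$ we have $\vartheta\to1$, so that $q_L$ takes only the values $0$ and $C^*$ and has variance $C(C^*-C)$. The mean field result of \cite{S} is thus the small box limit of (\ref{POWER}).
\end{itemize}

\section{How a region leaves the plateau}\label{DET}

We now start the proof. The letter $c$ denotes positive constants, which may change from line to line. They do not depend on $g$ or on the cutoff $N$ introduced below, and in a product $c\kappa$ they do not depend on $\kappa$. We write $Q_r(y)$ for the cube of side $r$ centred at $y$, and $Q_r=Q_r(0)$. The parabolic comparison principle is used throughout.

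\subsection{Removing the rough part of the noise}

Put $u=C^*-q$ and $\phi(y,t)=\xi^2u(\xi y,\xi^2t)$. With a rescaled white noise, still called $h$,
\be
\partial_t\phi=\Delta\phi+f_\xi(\phi)+m_g+\eta h, \label{RESC}
\ee
where $f_\xi(a)=\xi^4f(a/\xi^2)$, $m_g=\eps\xi^4\to m$ and $\eta^2=g\xi^{8-D}=bA(m)\delta$.

Let $k$ be the Green function of $-\Delta$ times a smooth cutoff equal to one near the origin. Then $h=\rho*h-\Delta(k*h)$, with $\rho$ smooth and compactly supported. For $D\le3$ the kernel $k$ is in the Sobolev space of order $1/4$. Hence $k*h$ and $\rho*h$ are H\"older continuous stationary Gaussian fields. Their maximum on a large cube of side $r$ is $O(\sqrt{\log r})$, with Gaussian tails. The source has the form
\be
\omega=H-\Delta z,\qquad z=\eta\,k*h,\qquad H=m_g+\eta\,\rho*h,
\ee
and $\phi-z$ obeys an equation with continuous coefficients. This usual subtraction gives the meaning of (\ref{EQ}). A source $m+\psi$ with $\psi\in L^2$ is decomposed in the same way, and then $|z|,|H-m|\le c\|\psi\|_2$.

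In the rest of this section $z$ and $H$ are arbitrary H\"older functions on $\mathbb R^D$, bounded in absolute value by a constant $K$. The constants $c$ depend on $K$ but not on the H\"older norms.

Let $N$ be large. Choose a smooth even function $F$ with $F(a)=a^2$ for $|a|\le2N$, $0\le F''\le2$ and $|F'|\le6N$. Then $F(a)\le a^2$ and $F'^2\le4F$. Define an auxiliary field, which never blows up, and its escape times by
\be
\partial_t\vp=\Delta\vp+F(\vp+z)+H,\quad \vp(y,0)=-N,\quad
\tau(y)=\inf\{t:\vp(y,t)\ge N\}. \label{AUX}
\ee
Comparison with a function that is constant in space shows that
\be
\sup\vp(\cdot,t')\le N\quad\Longrightarrow\quad\sup\vp(\cdot,t)\le Ne^{7N(t-t')}\quad(t\ge t'). \label{GROW}
\ee

\subsection{A small perturbation is only a change of clock}

The following inequality adapts an argument of Friedman and McLeod \cite{FM}.

\begin{lemma}\label{CLOCK}
Let $G=1+F$. For $t\le4$ we have $\partial_t\vp\ge G(\vp)/c$. In particular $\vp$ increases in time and $\vp\ge\max(-N,-c/t)$.
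\end{lemma}

\begin{proof}
By approximation we may assume that $z$ and $H$ are smooth with bounded derivatives. Let $\cL=\partial_t-\Delta-F'(\vp+z)$. The noise does not depend on time, so $\cL\,\partial_t\vp=0$. Moreover
\begin{align*}
\cL\,G(\vp)&=F'(\vp)\big[F(\vp+z)-F(\vp)+H-1\big]\\
&\qquad+\big[F'(\vp)-F'(\vp+z)\big]G(\vp)-F''(\vp)|\nabla\vp|^2\\
&\le|F'|\big(K|F'|+K^2+K+1\big)+2KG\ \le\ c_1G .
\end{align*}
Therefore $Y=\partial_t\vp-\frac12e^{-c_1t}G(\vp)$ satisfies $\cL Y\ge0$. At $t=0$ we have $Y\ge(N-K)^2-K-\frac12(1+N^2)\ge0$. Hence $Y\ge0$. The bound $-c/t$ follows by integrating $\partial_t\vp\ge\vp^2/c$ while $\vp<0$.
\end{proof}

We shall use the lemma in the following form.

\medskip\noindent
{\bf Clock rule.} {\em If the reaction term in (\ref{AUX}) is lowered by at most $\kappa G(\vp)$, with $\kappa$ small, then $\vp(y,(1-c\kappa)t)$ is a subsolution of the new equation. If it is raised by at most $\kappa G(\vp)$, then $\vp(y,(1+c\kappa)t)$ is a supersolution.}
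\medskip

Indeed the change of clock changes the time derivative by $\mp c\kappa\,\partial_t\vp$, which dominates the perturbation. The rule applies in particular when $z$ and $H$ are changed by $O(\kappa)$, because $|F'(\vp+z)|\le cG(\vp)$.

\subsection{Escape times and lifetimes}

We need Kaplan's criterion for blow-up \cite{KAP}. Let $\zeta\propto(1-|x-y|^2/r^2)_+^4$ have unit integral, and let $j(t)=\int\phi\,\zeta$, where $\phi$ satisfies (\ref{SUP}). From $\phi\Delta\zeta\ge-\frac12\phi^2\zeta-\frac12(\Delta\zeta)^2/\zeta$ and Jensen's inequality,
\be
\frac{dj}{dt}\ge\frac12j^2-\frac c{r^4}+\int\omega\,\zeta . \label{KAPLAN}
\ee

\begin{lemma}\label{LOCAL}
Let $1/2\le t\le2$ and let $N$ be large enough.
\begin{itemize}
\item[(a)] If $\tau>t$ on a cube $Q$, then $\cT(Q,\omega)\ge t$.
\item[(b)] For every fixed $M$ there is $c_M$ such that $\tau(y)\le t$ implies $\vp(x,t+c_M/N)\ge MN$ for $|x-y|\le N^{-1/2}$.
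\item[(c)] If $\tau(y)\le t$, then $\cT(Q_N(y),\omega)\le t+c/N$.
\item[(d)] Suppose that on $Q_{r+N}$ the pairs $(z,H)$ and $(z',H')$ are bounded by $K$ and differ by at most a small $\kappa$. If $\cT(Q_r,\omega)<t\le3/2$, then $\cT(Q_{r+N},\omega')\le t+c\kappa+c/N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On $Q\times[0,t]$ we have $|\vp+z|\le2N$, so $\vp+z$ satisfies (\ref{SUP}) with equality.

(b) By lemma \ref{CLOCK} there is $c_0$ such that $w=\vp+c_0\ge1$ after time $1/4$. Then $|\partial_tw-\Delta w|\le cNw$. Over a time $2/N$, therefore, $w$ stays within constant factors of the solution of the heat equation started from $w(\cdot,t-1/N)$. For $|x-y|\le N^{-1/2}$ the heat kernel centred at $x$ at time $2/N$ is at least a constant times the one centred at $y$ at time $1/N$. Hence
\[
w(x,t+1/N)\ge w(y,t)/c\ge N/c .
\]
From then on $\partial_t\vp(x,\cdot)\ge N^2/c$ by lemma \ref{CLOCK}, and (b) follows.

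(c) Suppose that $\phi$ satisfies (\ref{SUP}) on $Q_N(y)$ up to time $t+c_2/N$. We show that this is impossible if $c_2$ is large.

The function $w=\phi-z$ obeys $\partial_tw\ge\Delta w+\frac12w^2-K^2-K$. On a unit ball with centre $x_0$, the function $-2/t'-c(1-|x-x_0|^2)^{-2}$ of $(x,t')$ is a subsolution for large $c$, and it tends to $-\infty$ on the parabolic boundary. Consequently $\tilde w(x,t')=w(x,t'+3/N)\ge-N$ on $Q_{N-2}(y)$.

Since $F(a)\le a^2$, $\tilde w$ is a supersolution of (\ref{AUX}). On $Q_{N-2}(y)$ the difference $E=(\vp-\tilde w)_+$ vanishes initially, obeys $\partial_tE\le\Delta E+6NE$, and is at most $e^{cN}$ by (\ref{GROW}). It is thus bounded by the solution
\[
e^{cN+7Nt'-\sqrt N(N-2)/2}\sum_{i=1}^D2\cosh\big(\sqrt N(x_i-y_i)\big),
\]
which is less than $1$ for $|x-y|\le1$. By (b), $\phi\ge MN/2$ on the ball of radius $r=N^{-1/2}$ at time $t+(c_M+3)/N$.

For this radius $\int\omega\zeta=\int H\zeta-\int z\Delta\zeta\ge-cN$, so (\ref{KAPLAN}) gives $dj/dt\ge\frac12j^2-cN^2$. If $M$ is a large constant, $j$ diverges within a further time $1/N$. This is a contradiction for $c_2>c_M+4$.

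(d) Extend both pairs outside $Q_{r+N}$ by projecting on the cube. By (a), $\tau(y)\le t$ for some $y\in Q_r$. By the clock rule the escape time for the second pair is at most $(1+c\kappa)t$. Now apply (c).
\end{proof}

\section{The statistics of the nuclei}\label{STAT}

\subsection{The cost of a nucleus}

The lifetime has two exact properties.
\begin{itemize}
\item {\em Scaling.} The map $\phi(y,t')\to t\,\phi(\sqrt t\,y,tt')$ shows that
\be
\cT(Q_{r\sqrt t},\omega)=t\,\cT\big(Q_r,\,t^2\omega(\sqrt t\,\cdot)\big). \label{SCAL}
\ee
\item {\em Convexity.} The set $\{\omega:\cT(Q,\omega)>t\}$ is convex, because a convex combination of solutions of (\ref{SUP}) satisfies (\ref{SUP}) with the combined source.\footnote{The set is also open in the uniform norm of $(z,H)$, hence measurable. Indeed the Dirichlet problem for $\phi-z$ with sufficiently negative constant data has a solution beyond time $t$, lying below the given supersolution, and this solution depends continuously on $(z,H)$.}
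\end{itemize}
Let $\sigma=(8-D)/4$, and let $I(t,m)$ be the infimum (\ref{ACT}) with the condition $\cT<t$. By scaling,
\be
I(t,m)=t^{-2\sigma}A(mt^2). \label{I}
\ee

We can now check the properties of $A$ that we announced. Let $m<\pi^2$.
\begin{itemize}
\item $A(m)$ is finite: take $\psi$ equal to a large constant on a unit ball and use (\ref{KAPLAN}).
\item $A(m)$ is positive. Functions constant in space show that $\cT(m)\ge\pi/\sqrt m>1$ for $m>0$, and $\cT(m)=\infty$ for $m\le0$. On the other hand, if $\cT(m+\psi)<1$ with $\|\psi\|_2$ small, lemma \ref{LOCAL}(d) with $N\to\infty$ gives $\cT(m)\le1+c\|\psi\|_2$.
\item $\sqrt{2A(m)}$ is the radius of the largest open $L^2$ ball around $m$ contained in the convex set $\{\cT\ge1\}$. It is therefore concave and continuous.
\item For regular $m$, eq. (\ref{I}) gives $\partial_tI(1,m)=-bA(m)$. Applying lemma \ref{LOCAL}(d) to a nearly optimal $\psi$ and to $(1-\kappa)\psi$ we get $I(1+c\kappa,m)\le(1-\kappa)^2A(m)$. Hence $b>0$.
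\end{itemize}

From now on we take
\be
N=\delta^{-5/4},\qquad R=N^2 .
\ee
With this choice $1/N=o(\delta)$, $N\sqrt\delta=o(\log\xi)$ and $\eta^2\log R\to0$.

We need three standard Gaussian inequalities \cite{BOG}. Let $\Phi$ be the normal distribution function and $\cN$ a measurable set of noises.
\begin{itemize}
\item Isoperimetry: if $P(\cN)\ge1/2$, then $P(\cN+\{\|\psi\|_2\le r\})\ge\Phi(r)$.
\item Cameron-Martin: if $\cN=-\cN$, then $P(\cN+\psi)\ge e^{-\|\psi\|_2^2/2}P(\cN)$.
\item Ehrhard \cite{EHR}: on convex sets, $\Phi^{-1}(P(\cN))$ is concave under Minkowski convex combinations.
\end{itemize}

\begin{lemma}\label{LD}
Fix $m'<\pi^2$ and $a>0$, and let $\eta'=\eta/a$. Then
\[
\eta'^2\log P\big(\cT(Q_R,m'+\eta'h)\le1\big)\to-A(m').
\]
\end{lemma}

\begin{proof}
Let $\cN$ be the set where $|\eta'k*h|\le\kappa$ and $|\eta'\rho*h|\le\kappa$ on $Q_{2R}$. It is symmetric and $P(\cN)\to1$. For $h\in\cN+\psi/\eta'$, with $\|\psi\|_2$ bounded, lemma \ref{LOCAL}(d) compares the sources $m'+\eta'h$ and $m'+\psi$.

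For such an $h$, the inequality $\cT(Q_R,m'+\eta'h)\le1$ implies $\cT(m'+\psi)<1+c\kappa$, hence $\frac12\|\psi\|_2^2\ge I(1+c\kappa,m')$. By isoperimetry the upper limit is at most $-I(1+c\kappa,m')$.

Conversely, take a nearly optimal $\psi$ with $\cT(m'+\psi)<1-c\kappa$. The same inequality holds on some fixed cube. For small $g$, every $h\in\cN+\psi/\eta'$ then has $\cT(Q_R,m'+\eta'h)\le1$. By the Cameron-Martin inequality the lower limit is at least $-I(1-c\kappa,m')$. Finally let $\kappa\to0$.
\end{proof}

\subsection{Convexity takes care of the prefactor}

Let
\be
p(t)=P\big(\cT(Q_{R\sqrt t},\,m_g+\eta h)\le t\big).
\ee
We must know how $p$ varies over a time $\delta$, in which it changes only by a finite factor. Lemma \ref{LD} alone is too crude for this, and one would normally have to compute the fluctuations around the optimal nucleus. Convexity and scaling allow us to avoid that computation.

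\begin{lemma}\label{RATE}
Let $\hat\ell=\ell/\xi$. There is $t^*\to1$ such that, uniformly for $|t-t^*|\le\sqrt\delta$,
\[
p(t)=(R/\hat\ell)^D\exp\big[(1+o(1))(t-t^*)/\delta\big].
\]
\end{lemma}

\begin{proof}
Let ${\cal K}=\{\omega:\cT(Q_R,\omega)>1\}$. For $a>0$ and constant $\mu$ define
\[
\Psi_g(a,\mu)=\eta\,\Phi^{-1}\big(P(\eta h\in a{\cal K}-\mu)\big).
\]
Since ${\cal K}$ is convex, $\Psi_g$ is concave by Ehrhard's inequality. By lemma \ref{LD} it converges near $(1,m)$ to $\Psi(a,\mu)=a\sqrt{2A(\mu/a)}$. For concave functions this implies that the convergence is locally uniform. It also implies that the supergradients of $\Psi_g$ at points tending to $(1,m)$ are bounded and accumulate only at supergradients of $\Psi$ at $(1,m)$ (\cite{ROC}, theorems 10.8 and 24.5).

By (\ref{SCAL}) and the scaling of white noise,
\be
p(t)=1-\Phi\big(\Psi_g(\Gamma_g(t))/\eta\big),\qquad\Gamma_g(t)=(t^{-\sigma},m_gt^{2-\sigma}). \label{PT}
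\ee
Thus near $t=1$ the function $p$ is continuous, and $\log p(t)/(D\log\xi)\to-I(t,m)/A(m)$. This limit crosses $-1$ at $t=1$ with slope $b>0$. Since $\log(\hat\ell/R)\simeq\log\xi$, there is $t^*\to1$ with $p(t^*)=(R/\hat\ell)^D$.

Now let $t\to1$ in any way. By the mean value theorem for concave functions,
\[
\Psi_g(\Gamma_g(t))-\Psi_g(\Gamma_g(t^*))=\nu_g\cdot\big(\Gamma_g(t)-\Gamma_g(t^*)\big),
\]
where $\nu_g$ is a supergradient at an intermediate point. The last factor, divided by $t-t^*$, tends to $(-\sigma,(2-\sigma)m)$. The function $\Psi$ has a two-sided derivative at $(1,m)$ in this direction: either $A'(m)$ exists, or $m=0$ and $\Psi(a,0)$ is linear. The derivative equals $-\frac b2\sqrt{2A(m)}$, and every supergradient of $\Psi$ has this scalar product with the direction. Hence
\[
\Psi_g(\Gamma_g(t))-\Psi_g(\Gamma_g(t^*))=-(1+o(1))\,\tfrac b2\sqrt{2A(m)}\,(t-t^*).
\]
The logarithmic derivative of $1-\Phi(x)$ is asymptotic to $-x$. So (\ref{PT}) gives $\log[p(t)/p(t^*)]=(1+o(1))\,bA(m)(t-t^*)/\eta^2$, which is the claim.
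\end{proof}

We set $s^*=t^*\xi^2$ and $t_\pm=t^*\pm\sqrt\delta$.

\subsection{The probability of having no nuclei}

Until the last step we work in a periodic box, regarding all fields as periodic on $\mathbb R^D$. If $\lambda=\infty$ we take for the moment $L=\xi^2\log\xi$. Since $\eta^2\log L$ is bounded, there is a constant $K$ such that $|z|,|H|\le K$ everywhere with probability tending to one. Let $\cG$ be the event that this bound holds and that $\tau>t_-$ everywhere.

For $\Theta(X)=\max_i(\theta_i-a|X-X_i|)$, with $a>0$, consider the event
\[
\cV(\Theta)=\big\{\tau(y)>t^*+\delta\,\Theta(y/\hat\ell)\ \mbox{for all }y\big\}.
\]

\begin{lemma}\label{VOID}
$P(\cG)\to1$ and $P(\cV(\Theta))\to\exp(-\int dX\,e^{\Theta(X)})$.
\end{lemma}

\begin{proof}
Given grid points $y_j$ and times $t_j$, let $B_j$ be the event that the lifetime of $Q_{R\sqrt{t_j}}(y_j)$ is at most $t_j$. It has probability $p(t_j)$ and depends only on the noise in that cube. Put $\Theta_j=\Theta(y_j/\hat\ell)$ and fix a small $\kappa$. We may discard the event where the bound $K$ fails.

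{\em Lower bound.} Take a grid of spacing $(1-\kappa+o(1))R$ and
\[
t_j=\max(t_-,\,t^*+\delta\Theta_j)+\kappa\delta .
\]
The $j$-th cube contains $Q_N(y)$ for every $y$ in the $j$-th cell. Recall that $1/N=o(\delta)$ and $R=o(\hat\ell)$. By lemma \ref{LOCAL}(c), if no $B_j$ occurs then $\cV(\Theta)$ holds.

Each $B_j$ is independent of the family of all the others, apart from a bounded number, and $\max_jp(t_j)\to0$. In this situation the Lov\'asz local lemma \cite{AS} bounds the probability that none occurs from below by $\prod_j[1-(1+o(1))p(t_j)]$.

By lemma \ref{RATE}, the terms with $t_j=t_-+\kappa\delta$ contribute to $\sum_jp(t_j)$ at most $c(L/\ell)^De^{-1/(2\sqrt\delta)}$. This vanishes because $L/\ell\le c\delta^{-2}$. The same estimate, with all the $t_j$ equal to $t_-+\kappa\delta$, proves that $P(\cG)\to1$. The other terms form a Riemann sum, dominated by that of $ce^{\Theta/2}$. Therefore $\sum_jp(t_j)\to(1-\kappa)^{-D}e^\kappa\int e^\Theta$.

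{\em Upper bound.} Take a grid of spacing $(1+\kappa+o(1))R$, keep the points with $|y_j|\le\hat\ell/\kappa$, and let $t_j=t^*+\delta(\Theta_j-\kappa)$. The cubes are disjoint, so the $B_j$ are independent. By lemma \ref{LOCAL}(a), $\cV(\Theta)$ implies that none occurs. The probability of this tends to $\exp(-(1+\kappa)^{-D}e^{-\kappa}\int_{|X|\le1/\kappa}e^\Theta)$.

The two bounds coincide when $\kappa\to0$.
\end{proof}

\section{From the nuclei to the fronts}\label{FRO}

It remains to show that a point is still on the plateau when its past cone contains no nucleus, and has relaxed otherwise. In the next three subsections we work on the event $\cG$, and all the estimates are deterministic.

\subsection{Back to the full equation}

Let $\hat\vp=\phi-z$, with $\phi$ the solution of (\ref{RESC}). It obeys (\ref{AUX}) with $F$ replaced by $f_\xi$, and with initial values in $[-\xi^2,-N]$. In the original units $\hat u=\hat\vp/\xi^2$ satisfies
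\be
\partial_s\hat u=\Delta\hat u+f(\hat u+z/\xi^2)+H/\xi^4,\qquad |u-\hat u|\le K/\xi^2 . \label{MICRO}
\ee
Any fixed constant above $C^*$ is a supersolution for small $g$, so $\hat u\le C^*+o(1)$.

For $a\in[-\xi^2,-N]$ we have $f_\xi(a+z)+H\ge a^2/c$. Thus $\hat\vp\ge-N$ everywhere after a time at most $c/N$. By (\ref{GROW}), up to time $t_+$ we have $|\vp|\le Ne^{14N\sqrt\delta}\le\xi$. In this range
\[
f_\xi(\vp+z)\ge(1-c/\xi)(\vp+z)^2\ge F(\vp+z)-cG(\vp)/\xi .
\]
The clock rule then gives
\be
\hat\vp(y,t)\ge\vp(y,t-c/N)\ge-c_0\qquad(1/2\le t\le t_+). \label{LOW}
\ee
Where $\vp\le N$ we also have $f_\xi(\vp+z)\le F(\vp+z)+cG(\vp)/\xi$. Therefore
\be
\bar u(x,s)=\xi^{-2}\vp\big(x/\xi,\,(1+c/\xi)s/\xi^2\big) \label{UBAR}
\ee
is a supersolution of (\ref{MICRO}) in the region $(1+c/\xi)s/\xi^2<\tau(x/\xi)$, and $|\bar u|\le N/\xi^2$ there.

Fix a small $\kappa$. For the observation point $x_i=\ell X_i$, $s_i=s^*+\theta_i\ell/v$, define
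\[
\Theta_i^\pm(X)=\theta_i\pm\kappa-\frac{|X-X_i|}{1\pm\kappa},\qquad\cV_i^\pm=\cV(\Theta_i^\pm).
\]
These events say that a slightly enlarged, or slightly reduced, past cone is free of nuclei.

\subsection{An empty cone protects the plateau}

\begin{lemma}\label{STAY}
On $\cG\cap\cV_i^+$ we have $u(x_i,s_i)=o(1)$.
\end{lemma}

\begin{proof}
The lower bound is (\ref{LOW}). For the upper bound we use a spherical front that closes on $x_i$, so that collisions among the true fronts need not be discussed.

Let $v'=(1+\kappa)v$, and let $U_1=(1+\kappa_1)U$ with $U$ as in (F1). Then
\[
U_1''+v'U_1'+f(U_1)=-(1+\kappa_1)\kappa v|U'|+\big[f((1+\kappa_1)U)-(1+\kappa_1)f(U)\big].
\]
When $U$ is near $C^*$ the bracket is at most $-\kappa_1/c$, because $f'(C^*)<0$. Elsewhere it is at most $c\kappa_1U$, while $|U'|\ge U/c$ by (F1). For small $\kappa_1>0$ there is therefore $\kappa_2>0$ such that
\[
U_1''+v'U_1'+f(U_1)\le-2\kappa_2U_1 .
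\]
By (F1) we also have $|U_1'|\le cU_1$, and $U_1''>0$ at large positive arguments.

Let $\varrho(x)$ be a smooth function, equal to $|x-x_i|$ for $|x-x_i|\ge\xi/2$ and at most $\xi/2$ otherwise, with $|\nabla\varrho|\le1$ and $|\Delta\varrho|\le c/\xi$. Put
\[
V(x,s)=U_1\big(\xi+v'(s_i-s)-\varrho(x)\big),\qquad 0\le s\le s_i .
\]
Where $|\nabla\varrho|<1$ the argument is at least $\xi/2$, so that $U_1''>0$. Hence
\[
\partial_sV-\Delta V-f(V)\ge2\kappa_2V+(1-|\nabla\varrho|^2)U_1''-cV/\xi\ge\kappa_2V .
\]

On $\cV_i^+$ the cone $|x-x_i|\le2\xi+v'(s_i-s)$, $0\le s\le s_i$, lies in the region where (\ref{UBAR}) is a supersolution, because $1/\xi=o(\delta)$. In this cone $E=\hat u-\bar u$ obeys
\[
\partial_sE\le\Delta E+f(E+e)-f(e),\qquad e=\bar u+z/\xi^2=o(1).
\]
Since $f(V+e)-f(e)\le f(V)+c|e|V$, the function $V$ satisfies the opposite inequality. At $s=0$ we have $E\le0$. On the side of the cone $V=U_1(-\xi)\to(1+\kappa_1)C^*$, while $E\le C^*+o(1)$. Thus $E\le V$ in the cone, and $E(x_i,s_i)\le U_1(\xi/2)\to0$.
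\end{proof}

\subsection{One nucleus is enough}

\begin{lemma}\label{GO}
On $\cG\setminus\cV_i^-$ we have $|u(x_i,s_i)-C^*|\le\kappa$ for small $g$.
\end{lemma}

\begin{proof}
We first remove the noise. Let $f_1(w)=(1-\kappa)\,a f(w/a)$, with $a<1$ so close to one that $aC^*>C^*-\kappa$ and $f_1\le(1-\kappa/2)f$ on $[0,aC^*]$. This is possible because $f$ decreases near $C^*$, and elsewhere $f(w)/w^2$ is continuous and positive. By rescaling, (F2) holds for $f_1$ with final state $aC^*$ and velocity $\sqrt{1-\kappa}\,v$, which exceeds $(1-\kappa)v$. On $[0,aC^*]$ we have $f(w)\ge w^2/c$ and $|f'(w)|\le cw$. So for $|e|\le1$
\be
f(w+e)\ge f(w)-cw|e|-ce^2\ge f_1(w)-c'e^2 . \label{FONE}
\ee

By assumption there is a point $y$ with $t_-<\tau(y)\le t^*+\delta\,\Theta_i^-(y/\hat\ell)$. We take the periodic copy for which $\xi y$ is closest to $x_i$. Let $M$ be a large constant and $r=\xi/\sqrt N$. By lemma \ref{LOCAL}(b) and (\ref{LOW}), at a time $s_0=\xi^2(\tau(y)+O(1/N))$ we have $\hat u\ge M/r^2$ on the ball of radius $r$ around $\xi y$, and $\hat u\ge-c_0/\xi^2$ everywhere.

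Let $w$ solve $\partial_sw=\Delta w+f_1(w)$, starting at $s_0$ from $M/r^2$ on this ball and zero outside. By (\ref{FONE}), for a large constant $c_3$ the function
\[
w-c_0\xi^{-2}-c_3\xi^{-4}(s-s_0)
\]
is a subsolution of (\ref{MICRO}) as long as $s-s_0=o(\xi^2)$. Hence $u\ge w-o(1)$ at time $s_i$.

Next we show that the seed grows quickly. Choose a small $w_0>0$ such that $f_1(w)\ge w^2/2$ on $[0,w_0]$. The function $\zeta(x)=(1-|x|^2)_+^2$ has $\Delta\zeta=8|x|^2-4D(1-|x|^2)$ in the unit ball. Therefore $\Delta\zeta+\frac12M\zeta^2\ge\zeta$ for large $M$. It follows that
\[
Mr^{-2}e^{(s-s_0)/r^2}\,\zeta\big((x-\xi y)/r\big)
\]
is a subsolution while it stays below $w_0$. If $8M/r^2\le w_0$, after a time $r^2\log8$ we get $w\ge M/(r/2)^2$ on the ball of radius $r/2$. This is the initial situation with $r$ halved.

We iterate until the condition $8M/r^2\le w_0$ fails. The total time is $O(\xi^2/N)=o(\delta\xi^2)$. At the end $w\ge w_0/8$ on a ball of radius $\sqrt{2M/w_0}$, which is large enough for (F2) if $M$ is large.

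The time left before $s_i$ is at least
\[
\frac{|x_i-\xi y|}{(1-\kappa)v}+(\kappa-o(1))\,\delta\xi^2 ,
\]
and it diverges. By (F2), $w(x_i,s_i)\to aC^*$. Together with $u\le C^*+o(1)$ this proves the lemma.
\end{proof}

\subsection{Putting the pieces together}

We have $\cV_i^+\subset\cV_i^-$. By lemma \ref{VOID} the probability of $\cV_i^-\setminus\cV_i^+$ vanishes when first $g\to0$ and then $\kappa\to0$. By lemmas \ref{STAY} and \ref{GO}, in the same limit $q_i$ coincides in probability with $C^*$ times the indicator of $\cV_i^+$. The intersection of any subfamily of these events is $\cV(\max_i\Theta_i^+)$, and its probability is given by lemma \ref{VOID}. These probabilities determine the joint law, and they give the right hand side of (\ref{MAIN}).

To pass to the moments we use that $W$ is quadratic at infinity. Comparison with constants gives $|u|\le c(1+\xi^{-2}\sup|z|+\xi^{-4}\sup|H|)$ for every realization of the noise. All the moments of this bound stay finite as $g\to0$, so the moments of the $q_i$ converge.

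Finally consider the infinite system. Here (\ref{MICRO}) has a unique solution of polynomial growth, since $f$ is Lipschitz. Couple it to the box of side $L=\xi^2\log\xi$ by using the same noise in the central cube. The difference $E$ of the two solutions obeys $|\partial_sE-\Delta E|\le c|E|+S$, where $S$ and the initial value of $E$ have bounded moments and vanish for $|x|\le L/3$. We have $|x_i|=o(L)$ and $s_i\le2\xi^2$. By Duhamel's formula, every moment of $E(x_i,s_i)$ is at most $\exp(c\xi^2-L^2/(c\xi^2))$, which tends to zero. This completes the proof of the theorem. \qed

\section{Conclusions}

At weak disorder and for $D\le3$, the equation proposed in \cite{S} can be solved in the whole $\alpha$ region. The plateau is destroyed by rare nuclei while the dimensionless coupling $g\xi^{8-D}$ is still of order $1/\log\xi$. For this reason no strong coupling fixed point is needed to find the exponents. The overlap takes two values, as in mean field theory, and its spatial structure is given by (\ref{POWER}).

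Let us also state what we have not done. We have not evaluated $A(m)$, which enters the scales but not the scaling functions. We have no rate of convergence, and we expect the corrections to decrease only logarithmically with $g$. We have not treated $D\ge4$, thermal noise, or temperatures so low that the fronts are pinned, which is the regime of \cite{NBT}. Moreover the relation between $\ell$ and $\xi$ compares ballistic and diffusive motion in the fictitious time, and it might change in a dynamics with memory.

The solution gives a way to test the conjecture of \cite{S} that does not require this relation. According to (\ref{POWER}), for a coarse grained overlap the ratio
\[
\frac{\log\big(\overline{q(x)q(0)}/(C^*)^2\big)}{\log(C/C^*)}
\]
should not depend on $C$ in the $\alpha$ region. In three dimensions it should equal $2-(1+r/4)e^{-r/2}$, with $r=|x|/\ell$. Once the plateau is known, the only free parameter is the length $\ell$. Models with a large but finite interaction range, where $g$ is small, are the natural place to make this comparison.

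\begin{thebibliography}{99}

\bibitem{I} S. Franz, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, {\em Properties of the perturbative expansion around the mode-coupling dynamical transition in glasses}, arXiv:1001.1746.

\bibitem{II} S. Franz, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, Eur. Phys. J. E {\bf 34}, 102 (2011); see also arXiv:1105.5230.

\bibitem{S} S. Franz, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, {\em Critical behaviour of large scale dynamical heterogeneities in glasses: a complete theory}, arXiv:1008.0996.

\bibitem{R} T. Rizzo, Europhys. Lett. {\bf 106}, 56003 (2014).

\bibitem{RV} T. Rizzo and T. Voigtmann, {\em On the nature of the glass crossover}, arXiv:1504.06263.

\bibitem{L} C. C. L. Laudicina, I. Pihlajamaa, L. M. C. Janssen, T. Voigtmann and T. Rizzo, {\em Non-monotonic dynamical correlations across the glass crossover}, arXiv:2608.21219.

\bibitem{NBT} S. K. Nandi, G. Biroli and G. Tarjus, {\em Spinodals with disorder: from avalanches in random magnets to glassy dynamics}, arXiv:1507.06422.

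\bibitem{KZ} F. Krzakala and L. Zdeborov\'a, J. Chem. Phys. {\bf 134}, 034513 (2011).

\bibitem{JB} R. L. Jack and L. Berthier, {\em The melting of stable glasses is governed by nucleation-and-growth dynamics}, arXiv:1603.05017.

\bibitem{SEK} K. Sekimoto, Physica A {\bf 135}, 328 (1986).

\bibitem{JT} R. Jinno and M. Takimoto, {\em Gravitational waves from bubble collisions: analytic derivation}, arXiv:1605.01403, eqs. (45) and (46).

\bibitem{DH} L. de Haan, Ann. Probab. {\bf 12}, 1194 (1984).

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Adv. Math. {\bf 30}, 33 (1978).

\bibitem{FM} A. Friedman and B. McLeod, Indiana Univ. Math. J. {\bf 34}, 425 (1985).

\bibitem{KAP} S. Kaplan, Comm. Pure Appl. Math. {\bf 16}, 305 (1963).

\bibitem{BOG} V. I. Bogachev, {\em Gaussian Measures} (American Mathematical Society, 1998), chapters 2 and 4.

\bibitem{EHR} A. Ehrhard, Math. Scand. {\bf 53}, 281 (1983).

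\bibitem{ROC} R. T. Rockafellar, {\em Convex Analysis} (Princeton University Press, 1970).

\bibitem{AS} N. Alon and J. H. Spencer, {\em The Probabilistic Method} (Wiley), lemma 5.1.1.

\end{thebibliography}

\end{document}
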